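\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[A short proof of Kaliman's extension theorem]{A short proof of Kaliman's extension theorem for complements of subvarieties in affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a closed subvariety of $\A^n$. Kaliman found conditions under which an isomorphism $Y_1\to Y_2$ of closed subvarieties of $\A^n$ disjoint from $Z$ is induced by an automorphism of $\A^n\setminus Z$. We prove his theorem, under weaker assumptions, by one dimension count and $n$ shears. We also show that for complex curves our assumption $\dim Y_1+\dim Z\le n-2$ cannot be relaxed, which answers a question of Kaliman.
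\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section*{Introduction}

Let $\A^n$ be the affine space over an algebraically closed field $\bk$, let $Z$ be a closed subvariety of $\A^n$, and let $X=\A^n\setminus Z$. This note concerns the {\bf extension problem} for $X$:

{\em Given closed subvarieties $Y_1$ and $Y_2$ of $\A^n$ that lie in $X$, when is an isomorphism $Y_1\to Y_2$ the restriction of an automorphism of $X$?}

Our varieties are reduced, but they may be singular or reducible. We write $\SAut(X)$ for the group generated by all $\G_a$-actions on $X$, and we put
$$\ED(Y)=\max(2\dim Y+1,\ \dim TY),$$
where $TY$ is the Zariski tangent bundle of $Y$.

For $Z=\varnothing$ the problem goes back to the work of Abhyankar and Moh \cite{AbMo} and Suzuki \cite{Su} on lines in the plane. Subvarieties of large codimension were treated by Craighero \cite{Cr} and Jelonek \cite{Je}. The following criterion is due to Kaliman \cite{Ka91} and Srinivas \cite{Sr}, the latter extending unpublished work of Nori.

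\begin{thm}\label{t.KNS}
If $\ED(Y_1)\le n-1$, then every isomorphism $Y_1\to Y_2$ of closed subvarieties of $\A^n$ is induced by an automorphism of $\A^n$.
\end{thm}

When $Z$ has codimension at least two, Gromov \cite{Gr} and Winkelmann \cite{Wi} showed that $X$ still has many automorphisms, namely shears that fix $Z$ pointwise. For subvarieties of positive dimension in such an $X$ one has the first main theorem of Kaliman's paper \cite{Ka20}.

\begin{thm}[{\cite[Theorems 0.2 and 7.1]{Ka20}}]\label{t.K}
Let $\bk$ have characteristic zero, and let $\varphi:Y_1\to Y_2$ be an isomorphism of closed subvarieties of $\A^n$ disjoint from $Z$. Assume that $\ED(Y_1)\le n-2$, that $\dim Z\le n-3$, and that one of the following holds:

{\rm (a)} $\dim Y_1+\dim Z\le n-3$;

{\rm (b)} $\dim Y_1=1$ and $\dim Z=n-3$.

\noindent Then $\varphi$ is the restriction of an element of $\SAut(X)$.
\end{thm}

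The only proof known to us is the one in \cite{Ka20}, whose methods are developed further in \cite{KaUd}. It matches the coordinates of $Y_1$ with those of $Y_2$ one by one, and after each step it returns $Y_1$ to general position by an automorphism of $X$. This requires a relative transversality theorem, a theorem on general projections of flexible varieties, and a criterion for properness. Case (b) needs in addition a relative interpolation theorem for jets and a separate argument in four steps.

We prove the following statement using only textbook facts. It contains Theorem~\ref{t.K}, since both (a) and (b) give $\dim Y_1+\dim Z\le n-2$.

\begin{thm}\label{t.main}
Let $\bk$ have any characteristic, and let $\varphi:Y_1\to Y_2$ be an isomorphism of closed subvarieties of $\A^n$ disjoint from $Z$. Assume that
$$\ED(Y_1)\le n-1\quad\text{and}\quad \dim Y_1+\dim Z\le n-2 .$$
Then there are linear coordinates $x_1,\dots,x_n$ on $\A^n$ and shears
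$$\gamma_j:(x_1,\dots,x_n)\mapsto(x_1,\dots,x_j+P_j,\dots,x_n),\qquad j=1,\dots,n,$$
where the polynomial $P_j$ does not depend on $x_j$ and vanishes on $Z$, such that $\gamma=\gamma_n\circ\dots\circ\gamma_1$ satisfies $\gamma|_{Y_1}=\varphi$. Moreover, $\gamma|_X\in\SAut(X)$.
\end{thm}

The scheme of the proof belongs to Nori and Srinivas \cite[Theorem 1$'$]{Sr}; see also the account in the introduction of \cite{FS}. They choose general linear coordinates once, at the start, and then replace the coordinates of one embedding by those of the other, one shear at a time. The idea of fixing $Z$ by shearing with a polynomial that vanishes on a projection of $Z$ is that of Gromov and Winkelmann. What we add is the observation that the two constructions are compatible: the same general coordinates keep the projections of all intermediate embeddings away from the projections of $Z$. Hence general position never has to be restored. Theorem~\ref{t.KNS} is not used; it is reproved as the case $Z=\varnothing$. The separate results of \cite{Ka20} on quadrics and on $\SL(n,\bk)$ are not considered here.

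Fedorov \cite{Fe} recently found isomorphic smooth closed curves in $\C^3$ that are not related by an algebraic automorphism of $\C^3$. Thus the first inequality in Theorem~\ref{t.main} cannot be weakened in general. The next result, taken with $n\ge4$, shows the same for the second inequality.

\begin{thm}\label{t.sharp}
Let $n\ge3$ and let $Z\subset\C^n$ be a linear subspace of codimension two. There are isomorphic smooth closed curves $Y_1,Y_2\subset\C^n$, disjoint from $Z$, such that no algebraic automorphism of $\C^n\setminus Z$ maps $Y_1$ onto $Y_2$.
\end{thm}

This answers in the negative the question at the end of \cite[Section 7]{Ka20}. For $n=3$ the negative answer also follows from \cite{Fe}.

Section~\ref{s.proj} contains the dimension count, and Section~\ref{s.main} deduces Theorem~\ref{t.main} from it. Section~\ref{s.sharp}, which is independent of the first two, contains the proof of Theorem~\ref{t.sharp}.

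\section{General projections for a pair of embeddings}\label{s.proj}

\begin{nota}
We treat $\A^n$ as a vector space and denote by $L$ the space of linear forms on it. A nonzero vector $v$ defines a point $[v]$ of $\PP^{n-1}$, which we identify with the hyperplane at infinity $\{x_0=0\}$ in $\PP^n\supset\A^n$. A property holds for a {\em general} element of $L^m$ if it holds on a Zariski dense open subset of $L^m$. The empty set has dimension $-\infty$.
\end{nota}

\begin{lem}\label{l.count}
Let $S$ be a variety with $\dim S<m$ and let $u_1,\dots,u_m:S\to\PP^{n-1}$ be morphisms. Then for a general $(\ell_1,\dots,\ell_m)\in L^m$ the system
$$\ell_1(u_1(s))=\dots=\ell_m(u_m(s))=0$$
has no solution $s\in S$.
\end{lem}

\begin{proof}
The system defines a closed subset of $S\times L^m$ whose fiber over each $s\in S$ is a product of $m$ hyperplanes of $L$. This subset has dimension at most $\dim S+m(n-1)<mn$, so its image in $L^m$ is not dense.
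\end{proof}

The next two facts are standard. We include their proofs for completeness.

\begin{lem}\label{l.std}
{\rm (1) (Noether normalization.)} If $W\subset\A^n$ is closed and $\dim W\le m$, then a general $(\ell_1,\dots,\ell_m)\in L^m$ restricts to a finite morphism $W\to\A^m$.

{\rm (2)} A finite injective morphism $p:Y\to\A^m$ whose differential is injective on every Zariski tangent space is a closed embedding.
\end{lem}

\begin{proof}
(1) Let $\overline W$ be the closure of $W$ in $\PP^n$. By Lemma~\ref{l.count} the forms $\ell_i$ have no common zero on $S=\overline W\setminus W\subset\PP^{n-1}$. Hence $(x_0:\ell_1:\dots:\ell_m)$ is a morphism $\overline W\to\PP^m$, and $W$ is the preimage of $\A^m$. Thus $W\to\A^m$ is a proper morphism of affine varieties, so it is finite.

(2) A nonempty scheme-theoretic fiber of $p$ is a single point with zero tangent space, that is, a reduced point. Therefore the map $p^*:\bk[\A^m]\to\bk[Y]$ of finite $\bk[\A^m]$-modules is surjective modulo every maximal ideal of $\bk[\A^m]$. By Nakayama's lemma it is surjective.
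\end{proof}

Part (i) of the following proposition is the projection theorem of Nori and Srinivas. Part (ii) is the supplement that takes care of $Z$.

\begin{prop}\label{p.proj}
Let $Y\neq\varnothing$ and $Z$ be closed subvarieties of $\A^n$, and let $f,g:Y\to\A^n$ be closed embeddings whose images are disjoint from $Z$. Suppose that $m\ge\ED(Y)$ and $m>\dim Y+\dim Z$, and fix $h_1,\dots,h_m\in\{f,g\}$. For a general $(\ell_1,\dots,\ell_m)\in L^m$ the morphisms
$$p=(\ell_1\circ h_1,\dots,\ell_m\circ h_m):Y\to\A^m\quad\text{and}\quad\pi=(\ell_1,\dots,\ell_m):\A^n\to\A^m$$
have the following properties:

{\rm (i)} $p$ is a closed embedding;

{\rm (ii)} $\pi(Z)$ is closed and does not meet $p(Y)$.
\end{prop}

\begin{proof}
Let $\Delta$ be the diagonal in $Y\times Y$, and let
$$\PP TY=\{(y,[v])\in Y\times\PP^{n-1}\mid v\in T_yY\}.$$
Apply Lemma~\ref{l.count} to each row of the following table.
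$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
S & \dim S\text{ is at most} & u_i & \text{conclusion}\\ \hline
(Y\times Y)\setminus\Delta & 2\dim Y & [h_i(y)-h_i(y')] & p(y)\ne p(y')\\
\PP TY & \dim TY-1 & [{\rm d}_yh_i(v)] & {\rm d}_yp(v)\ne0\\
Y\times Z & \dim Y+\dim Z & [h_i(y)-z] & p(y)\ne\pi(z)
\end{array}
$$
In each row $\dim S<m$ by assumption. The vectors in brackets are nonzero because $h_i$ is an embedding whose image misses $Z$, so each $u_i$ is a morphism. Applying $\ell_i$ to these vectors gives the $i$-th coordinate of $p(y)-p(y')$, of ${\rm d}_yp(v)$, and of $p(y)-\pi(z)$, respectively. This yields the last column. Thus $p$ is injective, its differentials are injective, and $p(Y)\cap\pi(Z)=\varnothing$.

Since $m>2\dim Y$, one of the embeddings $f,g$ occurs more than $\dim Y$ times among the $h_i$. By Lemma~\ref{l.std}(1), applied to its image, $\bk[Y]$ is finite over the subalgebra generated by the corresponding coordinates of $p$. Hence $p$ is finite, and Lemma~\ref{l.std}(2) gives (i). Since $\dim Z<m$, Lemma~\ref{l.std}(1) also shows that $\pi|_Z$ is finite. So $\pi(Z)$ is closed, which completes (ii).
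\end{proof}

\section{The case of Gromov--Winkelmann varieties}\label{s.main}

\begin{proof}[Proof of Theorem~\ref{t.main}]
We may suppose that $Y=Y_1$ is not empty. Let $f:Y\to\A^n$ be the inclusion and let $g:Y\to\A^n$ be the embedding given by $\varphi$. Choose a general $(x_1,\dots,x_n)\in L^n$. These forms are linearly independent, and we use them as coordinates on $\A^n$. Put $f_i=x_i\circ f$ and $g_i=x_i\circ g$, and consider the morphisms
$$\varphi_j=(g_1,\dots,g_j,f_{j+1},\dots,f_n):Y\to\A^n,\qquad j=0,\dots,n,$$
so that $\varphi_0=f$ and $\varphi_n=g$. For $1\le j\le n$ let $\pi_j:\A^n\to\A^{n-1}$ be the projection that forgets $x_j$, and let
$$p_j=\pi_j\circ\varphi_{j-1}=(g_1,\dots,g_{j-1},f_{j+1},\dots,f_n).$$
By Proposition~\ref{p.proj} with $m=n-1$, the morphism $p_j$ is a closed embedding, and $\pi_j(Z)$ is a closed set disjoint from $p_j(Y)$. For each $j$ this holds on a dense open subset of $L^n$, so for our general choice it holds for all $j$ at once.

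Identify $Y$ with $p_j(Y)$. The function equal to $g_j-f_j$ on $p_j(Y)$ and to $0$ on $\pi_j(Z)$ is regular on the closed subvariety $p_j(Y)\sqcup\pi_j(Z)$ of $\A^{n-1}$. It therefore extends to a polynomial $q_j$ on $\A^{n-1}$, and we have
\begin{equation}\label{e.q}
q_j\circ p_j=g_j-f_j,\qquad q_j|_{\pi_j(Z)}=0 .
\end{equation}
The polynomial $P_j=q_j\circ\pi_j$ does not depend on $x_j$ and vanishes on $Z$. Let $\gamma_j$ be the shear that adds $P_j$ to $x_j$. Composition with $\gamma_j$ changes only the $j$-th coordinate of $\varphi_{j-1}$, which becomes $f_j+q_j\circ p_j=g_j$. Thus $\gamma_j\circ\varphi_{j-1}=\varphi_j$, and consequently $\gamma_n\circ\dots\circ\gamma_1\circ f=g$.

Finally, $\gamma_j$ is the time-one map of the $\G_a$-action $x_j\mapsto x_j+tP_j$. This action fixes $Z$ pointwise, so it restricts to $X$. Hence $\gamma|_X\in\SAut(X)$.
\end{proof}

\begin{rem}
For any $r\ge1$ the polynomials $P_j$ can be taken in the $r$-th power of the ideal of $Z$. Indeed, choose a polynomial $e_j$ equal to $1$ on $p_j(Y)$ and to $0$ on $\pi_j(Z)$, and replace $q_j$ in \eqref{e.q} by $e_j^rq_j$. This recovers the refinement \cite[Proposition 7.13]{Ka20}, which is the form of Theorem~\ref{t.K} applied there to $\SL(n,\bk)$.
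\end{rem}

\section{The case of codimension two}\label{s.sharp}

In this section we prove Theorem~\ref{t.sharp}. The example was suggested by the Mennicke symbol \cite{BMS} of the unimodular row $(x_1,x_2)$ on a curve, but the proof uses only a linking number. Passing from individual parameters to a family over a finite cover is a standard device in the theory of zero-cycles; see \cite{BlSr}, and compare \cite{Fe}.

\begin{nota}
Let $\bk=\C$, $n\ge3$, $Z=\{x_1=x_2=0\}$, and $X=\C^n\setminus Z$. The hyperplane $H=\{x_1=1\}$ lies in $X$. Let $E\subset\C^2$ be the smooth cubic $x_2^2=x_1^3-x_1$, which is a once-punctured torus. Each $a\in\C^2\setminus E$ defines a closed embedding
$$\iota_a:E\to\C^2\times\C^{n-2},\qquad y\mapsto(y-a,\,0),$$
whose image lies in $X$.
\end{nota}

\begin{lem}\label{l.link}
For every nonempty Zariski open set $U\subset\C^2\setminus E$ there are a smooth circle $\lambda\subset E$ and a smooth real two-dimensional torus $T\subset U$ such that the map
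$$\lambda\times T\to S^3,\qquad (y,a)\mapsto\frac{y-a}{\|y-a\|},$$
has degree $\pm1$.
\end{lem}

\begin{proof}
Write $\C^2\setminus U=E\cup D$, where $D$ is a closed subvariety and $D\cap E$ is finite. Since $E$ has genus one, there are smooth circles $\lambda,\mu\subset E\setminus D$ that meet at exactly one point, transversally in $E$. Let $M$ be the solid torus formed by the closed discs of a small fixed radius that are normal to $E$ and centered on $\mu$. Then $M\cap E=\mu$ and $M\cap D=\varnothing$, so $T=\partial M$ lies in $U$. The circle $\lambda$ meets $M$ at exactly one point, transversally in $\C^2$. Hence the map $\lambda\times M\to\C^2$, $(y,a)\mapsto y-a$, has a single zero, which is interior and nondegenerate. The induced map from the boundary $\lambda\times T$ to $S^3$ therefore has degree $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
Since $n\ge3$, the hyperplane $H$ contains a closed curve $Y_2\simeq E$. It suffices to find $a$ such that no automorphism of $X$ maps $Y_1=\iota_a(E)$ into $H$. Assume that, on the contrary, such an automorphism exists for every $a\in\C^2\setminus E$.

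As $Z$ has codimension two, every automorphism of $X$ extends to a polynomial automorphism of $\C^n$ preserving $Z$. For $N\ge1$ consider the triples $(a,\gamma,\gamma')$, where $a\in\C^2\setminus E$, the maps $\gamma$ and $\gamma'$ are mutually inverse polynomial self-maps of $\C^n$ of degree at most $N$ sending $Z$ into $Z$, and $\gamma(\iota_a(E))\subset H$. These triples form an algebraic variety $V_N$, and the projections of the $V_N$ cover $\C^2\setminus E$. The latter is not a countable union of proper closed subvarieties, so some $V_N$ dominates it. Take the closure in $V_N$ of a closed point of the generic fiber and shrink the base. We obtain a nonempty Zariski open set $U\subset\C^2\setminus E$, a finite unramified cover $\tau:B\to U$ of some degree $d\ge1$, and automorphisms $\gamma_b$ of $X$ such that $\gamma_b^{\pm1}$ depend regularly on $b\in B$ and
\begin{equation}\label{e.H}
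\gamma_b(\iota_{\tau(b)}(E))\subset H .
\end{equation}

Let $\lambda$ and $T$ be as in Lemma~\ref{l.link}. Then $T'=\tau^{-1}(T)$ is a closed surface, which we orient by means of $\tau$. Consider the map
$$\sigma:\lambda\times T'\to X\times T',\qquad (y,b)\mapsto(\iota_{\tau(b)}(y),\,b).$$
Its composition with the map $X\times T'\to S^3$, $(x,b)\mapsto(x_1,x_2)/\|(x_1,x_2)\|$, has degree $\pm d$. So $\sigma$ represents a nonzero class in $H_3(X\times T';\Z)$. By \eqref{e.H}, the homeomorphism $(x,b)\mapsto(\gamma_b(x),b)$ of $X\times T'$ carries $\sigma$ into $H\times T'$. But $H\times T'$ is homotopy equivalent to the surface $T'$, so its third homology group vanishes. This is a contradiction.
\end{proof}

\begin{thebibliography}{KaUd}

\bibitem{AbMo} S.~Abhyankar, T.-T.~Moh, {\em Embeddings of the line in the plane}, J. Reine Angew. Math. {\bf 276} (1975), 148--166.

\bibitem{BMS} H.~Bass, J.~Milnor, J.-P.~Serre, {\em Solution of the congruence subgroup problem for ${\rm SL}_n$ $(n\ge3)$ and ${\rm Sp}_{2n}$ $(n\ge2)$}, Inst. Hautes \'Etudes Sci. Publ. Math. {\bf 33} (1967), 59--137.

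\bibitem{BlSr} S.~Bloch, V.~Srinivas, {\em Remarks on correspondences and algebraic cycles}, Amer. J. Math. {\bf 105} (1983), 1235--1253.

\bibitem{Cr} P.~C.~Craighero, {\em A result on $m$-flats in $\A^n_k$}, Rend. Sem. Mat. Univ. Padova {\bf 75} (1986), 39--46.

\bibitem{Fe} T.~Fedorov, {\em Zero-cycles and inequivalent embeddings of smooth affine varieties into affine space}, arXiv:2612.48752.

\bibitem{FS} P.~Feller, I.~Stampfli, {\em Holomorphically equivalent algebraic embeddings}, arXiv:1409.7319.

\bibitem{Gr} M.~Gromov, {\em Partial differential relations}, Ergeb. Math. Grenzgeb. (3) {\bf 9}, Springer-Verlag, Berlin, 1986.

\bibitem{Je} Z.~Jelonek, {\em The extension of regular and rational embeddings}, Math. Ann. {\bf 277} (1987), 113--120.

\bibitem{Ka91} S.~Kaliman, {\em Extensions of isomorphisms between affine algebraic subvarieties of $k^n$ to automorphisms of $k^n$}, Proc. Amer. Math. Soc. {\bf 113} (1991), 325--334.

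\bibitem{Ka20} S.~Kaliman, {\em Extensions of isomorphisms of subvarieties in flexible varieties}, Transform. Groups {\bf 25} (2020), 517--575; arXiv:1703.08461.

\bibitem{KaUd} S.~Kaliman, D.~Udumyan, {\em On automorphisms of flexible varieties}, arXiv:2008.02221.

\bibitem{Sr} V.~Srinivas, {\em On the embedding dimension of an affine variety}, Math. Ann. {\bf 289} (1991), 125--132.

\bibitem{Su} M.~Suzuki, {\em Propri\'et\'es topologiques des polyn\^omes de deux variables complexes, et automorphismes alg\'ebriques de l'espace $\C^2$}, J. Math. Soc. Japan {\bf 26} (1974), 241--257.

\bibitem{Wi} J.~Winkelmann, {\em On automorphisms of complements of analytic subsets in $\C^n$}, Math. Z. {\bf 204} (1990), 117--127.

\end{thebibliography}

\end{document}
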